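\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Complete Minors in Supercritical Site and Bond Percolation on Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the largest complete minor after supercritical site or bond percolation on regular graphs in which small sets expand well and large sets expand only weakly. If $N$ is the expected number of retained vertices and the expected degree is a constant $c>1$, the answer is $\Theta(\sqrt N)$, as in the Erd\H os--R\'enyi random graph. For the hypercube this answers a question of Erde, Kang and Krivelevich. For bond percolation with $c\to\infty$ and vanishing edge probability we obtain the exact asymptotics $(1+o(1))\sqrt{cN/\log c}$. Both results rest on a deterministic theorem on embedding general graphs as minors, which is optimal up to a constant factor and whose constant does not depend on the global expansion.
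\end{abstract}

\section{Introduction and Main Results}

Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices, and let $p,q\in(0,1]$. Retain each vertex with probability $p$ and each edge with probability $q$, all independently. We write $G(p,q)$ for the graph formed by the retained vertices and the retained edges between them. Thus $G[V_p]=G(p,1)$ is \textit{site percolation} and $G_q=G(1,q)$ is \textit{bond percolation}. Throughout, $N=pn$ is the expected order and $c=pqd$ is the expected degree.

Erd\H os and R\'enyi \cite{ER} discovered that bond percolation on the complete graph produces a unique giant component once $c>1$, all other components being of logarithmic order. The same holds for the hypercube \cite{AKS,BKL}. Diskin and Krivelevich \cite{DK} for bond percolation, and Diskin, Krivelevich and Markbreit \cite{DKM} for site percolation, traced this phenomenon to two features of the host: almost perfect expansion of small sets, and very mild expansion of large ones.

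The next question is whether the giant also has the internal structure of the Erd\H os--R\'enyi giant. The usual tests are its diameter, its mixing time, its longest cycle and its largest complete minor (see \cite{EKK,DKKM}). For bond percolation on the hypercube, the orders of the first two were found by Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ}, and that of the third by Anastos \cite{An}. This paper deals with the fourth.

The \textit{Hadwiger number} $h(H)$ is the largest $h$ such that $K_h$ is a minor of $H$. Since $\binom{h(H)}2\le e(H)$, for bounded $c$ we have \whp\footnote{With high probability, that is, with probability tending to one as $N\to\infty$.} $h(G(p,q))=O(\sqrt N)$. Extending work of Bollob\'as, Catlin and Erd\H os \cite{BCE} on dense random graphs, Fountoulakis, K\"uhn and Osthus \cite{FKO1,FKO2} proved that the Hadwiger number of the binomial random graph is $\Theta(\sqrt n)$ for constant $c>1$, and $(1+o(1))\sqrt{cn/\log c}$ for $1\ll c\ll n$.

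For the hypercube, Erde, Kang and Krivelevich \cite{EKK} came within a power of $d$ of the trivial bound, and asked whether that bound gives the true order. The best lower bound we know of is $\Omega(\sqrt n/(d\log d))$, proved for product graphs in \cite{DEKK} and for a general class of hosts in \cite{DKKM}. These bounds are derived from the absence of small separators. The percolated hypercube has a balanced cut with $O(N/d)$ edges, so the separator theorem of Kawarabayashi and Reed \cite{KR} cannot give more than order $\sqrt N/d$.

Our first result shows that such cuts cost nothing, in either model.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $0<\epsilon\le1$ there is $\gamma>0$ for which the following holds. Let $G$ be a $d$-regular graph on $n$ vertices, let $pqd=1+\epsilon$, and let $N=pn\to\infty$. Suppose that for some $t\ge\log N$:
\begin{enumerate}[(P\arabic*)]
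\item\label{P1} every $U\subseteq V$ with $|U|\le n/2$ satisfies $e(U,U^c)\ge d|U|/t$;
\item\label{P2} every $U\subseteq V$ with $|U|\le t^C/p$ satisfies $e(U,U^c)\ge\big(1-\frac{\epsilon^2}{1000}\big)d|U|$.
\end{enumerate}
Then \whp{} $h(G(p,q))=\Theta(\sqrt N)$. Moreover, \whp{} $G(p,q)$ contains as a minor every graph with $v\le t\sqrt N$ vertices and $m\ge1$ edges such that
\begin{equation}\label{bits}
m\log(v^2/m)\le\gamma N .
\end{equation}
\end{theorem}

By monotonicity the conclusion extends to every larger constant expected degree. For $t=\Theta(d\log n)$, the two assumptions are the edge expansion assumptions of \cite[Theorem 1]{DKM}, with a larger power of $d\log n$ in the second one. We make no assumption on vertex expansion. The proof gives $C=30000$, which we have not tried to reduce.

Condition \eqref{bits} is optimal up to the value of $\gamma$. Indeed, a graph with $O(N)$ edges has only $e^{O(N)}$ non-isomorphic minors, and $v!=e^{o(N)}$. If all graphs with $v$ vertices and $m$ edges are among these minors, then $m=O(N)$ and $\binom{\binom v2}{m}\le e^{O(N)}$, whence $m\log(v^2/m)=O(N)$.

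For bond percolation with growing expected degree we also find the leading constant.

\begin{theorem}\label{sharp}
Let $G$ be a $d$-regular graph on $n$ vertices, let $c=qd\to\infty$, and let $t\ge\max\{c,\log n\}$. Suppose that \ref{P1} holds, and that $e(U,U^c)\ge(1-\delta)d|U|$ whenever $|U|\le t^C$, where $\delta=o(1)$. Then \whp
\[
(1-o(1))\sqrt{\frac{cn}{\log c}}\le h(G_q)\le(1+o(1))\sqrt{\frac{dn\log\frac1{1-q}}{\log c}}.
\]
In particular, if $q=o(1)$ then \whp{} $h(G_q)=(1+o(1))\sqrt{cn/\log c}$.
\end{theorem}

\paragraph{Hypercube.} By Harper's inequality \cite{Har}, every set $U$ in the $d$-dimensional hypercube $Q^d$ satisfies $e(U,U^c)\ge|U|(d-\log_2|U|)$. Hence both theorems apply with $t=d$.

\begin{corollary}
The following hold \whp{} as $d\to\infty$.
\begin{enumerate}[(a)]
\item For constant $c>1$, we have $h(Q^d_{c/d})=\Theta(2^{d/2})$ and $h(Q^d[V_{c/d}])=\Theta(2^{d/2}/\sqrt d)$.
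\item If $qd\to\infty$ and $q$ is bounded away from $1$, then $h(Q^d_q)=\Theta\big(\sqrt{qd2^d/\log(qd)}\big)$. If also $q\to0$, the implicit constant is $1+o(1)$.
\end{enumerate}
\end{corollary}

The case $q=1$ gives $h(Q^d)\ge(1-o(1))\sqrt{d2^d/\log d}$, which is within a factor $(1+o(1))\sqrt{\log d}$ of the trivial upper bound. The earlier lower bounds known to us are of order $2^{d/2}$ \cite{Kot,CS}.

\paragraph{Pseudo-Random Graphs.} By the expander mixing lemma, Theorem~\ref{main} applies with $t=N^{1/(2C)}$ to every $(n,d,\lambda)$-graph for which $\lambda/d$ is small in terms of $\epsilon$. Theorem~\ref{sharp} applies when $\lambda=o(d)$ and $c\le n^{1/(2C)}$. For $q=1$, the lower bound $\Omega(\sqrt{dn/\log d})$ is due to Krivelevich and Nenadov \cite{KN}; in our range we obtain it with constant $1-o(1)$.

\medskip
The core of the paper is deterministic. Call a graph $K$ a \textit{$\beta$-expander} if $e(U,U^c)\ge\beta|U|$ whenever $|U|\le|K|/2$. Call a non-empty graph a \textit{$(\Delta,\alpha,s)$-graph} if its maximum degree is at most $\Delta$ and $e(U,U^c)\ge\alpha|U|$ whenever $|U|\le s$.

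\begin{theorem}\label{det}
For all $\Delta,\alpha>0$ there are $\gamma,t_0>0$ such that the following holds. Let $K$ be a $1/t$-expander of maximum degree at most $t$, where $t\ge\max\{t_0,\log|K|\}$. Suppose that $K$ has an $n$-vertex subgraph which is a $(\Delta,\alpha,t^{2000})$-graph. Then every graph with $v\le t\sqrt n$ vertices and $m\ge1$ edges satisfying $m\log(v^2/m)\le\gamma n$ is a minor of $K$.
\end{theorem}

The point is that $\gamma$ does not depend on $t$. For bounded-degree graphs of \textit{constant} expansion, two extreme cases were known: complete graphs of order $\Omega(\sqrt n)$ \cite{KR,KN}, and all graphs with at most $\gamma n/\log n$ vertices and edges (\cite{CN}, and Krivelevich and Nenadov, see \cite{Kri}). For such expanders, Theorem~\ref{det} with $t=(n/2)^{1/2000}$ fills the entire range between the two.

Finally, $C$ cannot be taken below $2$. In particular, for bond percolation with $t=\Theta(d)$, expansion up to size $O(d\log n)$, as assumed in \cite{DK,DKKM}, does not suffice in \ref{P2}.

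\begin{theorem}\label{tight}
Let $a<2$ and $0<\epsilon\le1$. For each of site and bond percolation with $c=1+\epsilon$, there is a sequence of graphs satisfying the assumptions of Theorem~\ref{main} with $a$ in place of $C$, for which \whp{} $h(G(p,q))=o(\sqrt N)$.
\end{theorem}

Section~\ref{pre} contains notation and tools. In Section~\ref{Pmain} we deduce Theorem~\ref{main} from Theorem~\ref{det}, which is proved in Section~\ref{Pdet}. Theorems~\ref{sharp} and~\ref{tight} are proved in Sections~\ref{Psharp} and~\ref{Ptight}, and Section~\ref{end} lists what remains open.

\section{Preliminaries}\label{pre}

We write $|\Gamma|$ for the order of a graph $\Gamma$, $e(U)$ for the number of edges inside $U$, and $d(x,U)$ for the number of neighbors of $x$ in $U$. Two disjoint sets are \textit{adjacent} if some edge joins them. Inner products and norms of functions on vertices refer to the counting measure, and $\|f\|=\|f\|_2$. Logarithms are natural, and harmless rounding is omitted.

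If $\Gamma$ has maximum degree at most $\Delta$, its \textit{lazy walk} moves along each incident edge with probability $1/(2\Delta)$ and otherwise stays put. Its transition matrix $T$ is symmetric and positive semidefinite.

\subsection{Auxiliary Lemmas}

We use the inequalities of Chernoff and Harris freely (see \cite{AS}), as well as the following form of the Efron--Stein inequality.

\begin{claim}\label{ES}
Let $f$ be a function of independent $\mathrm{Bernoulli}(p_i)$ variables, and let $\partial_if$ be the change in $f$ when the $i$-th variable is switched from $0$ to $1$. Then $\operatorname{Var}f\le\sum_ip_i\E(\partial_if)^2$.
\end{claim}

\begin{claim}\label{pack}
Consider a random set whose elements are chosen independently, and a family of non-empty sets of size at most $r$. Let $Y$ be the largest number of disjoint members of the family contained in the random set. If $\E Y\ge96r$, then $\PP(Y\le\E Y/6)\le2\exp(-\E Y/(48r))$.
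\end{claim}
\begin{proof}
Talagrand's inequality \cite[Theorem 7.7.1]{AS} gives $\PP(Y\le b-x\sqrt{rb})\PP(Y\ge b)\le e^{-x^2/4}$. Let $\mu$ be a median. For $b\ge2\mu$ we get $\PP(Y\ge b)\le2e^{-b/(16r)}$, so $\E Y\le2\mu+32r$ and $\mu\ge\E Y/3$. Also $\PP(Y\le\mu/2)\le2e^{-\mu/(16r)}$.
\end{proof}

The next claim consists of the asymmetric local lemma (see \cite{MR}) and a Poisson approximation \cite{AGG}.

\begin{claim}\label{dep}
Let $(I_a)$ be finitely many indicators with sum $Z$. Suppose that $I_a$ is independent of the family $(I_b)_{b\notin B_a}$, where $a\in B_a$.
\begin{enumerate}[(a)]
\item If $\sum_{b\in B_a}\E I_b\le1/8$ for all $a$, then $\PP(Z=0)>0$.
\item $|\PP(Z=0)-e^{-\E Z}|\le\sum_a\sum_{b\in B_a}\E I_a\E I_b+\sum_a\sum_{b\in B_a\setminus\{a\}}\E[I_aI_b]$.
\end{enumerate}
\end{claim}

Repeatedly cutting a minimal rooted subtree with at least $k$ vertices off a spanning tree gives the following.

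\begin{claim}\label{chop}
A connected graph with at least $k$ vertices and maximum degree at most $\Delta$ can be partitioned into connected sets of sizes between $k$ and $2\Delta k$.
\end{claim}

\subsection{Some General Lemmas on the Expansion of Small Sets}

\begin{lemma}\label{prune}
\begin{enumerate}[(a)]
\item Let $\Gamma$ be a $(\Delta,\alpha,s)$-graph, and let $X$ be a vertex set with $3\Delta|X|/\alpha<|\Gamma|$. Then $\Gamma-X$ contains a $(\Delta,\alpha/4,s)$-graph on at least $|\Gamma|-3\Delta|X|/\alpha$ vertices.
\item Let $\Gamma$ have at most $n$ vertices and maximum degree at most $\Delta$. Suppose that every partition into sets of size at most $s$ has at least $\beta n$ edges between different parts. Then $\Gamma$ contains a $(\Delta,\beta/2,s)$-graph on at least $\beta n/\Delta$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Starting from $\Gamma-X$, repeatedly remove a set $U_i$ of size at most $s$ which sends fewer than $\alpha|U_i|/4$ edges to the rest of the current graph. Then
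\[
\alpha\sum_i|U_i|\le\sum_ie_\Gamma(U_i,U_i^c)\le\Delta|X|+\frac\alpha2\sum_i|U_i|,
\]
so $\sum|U_i|\le2\Delta|X|/\alpha$. As $\alpha\le\Delta$, the claim follows.

(b) Run the same procedure on $\Gamma$ with $\beta/2$ in place of $\alpha/4$, and suppose that $n'$ vertices remain. The removed sets and the remaining singletons form a partition with at most $\beta n/2+\Delta n'/2$ edges between parts. Hence $n'\ge\beta n/\Delta$.
\end{proof}

The next lemma is a standard consequence of Cheeger's argument.

\begin{lemma}\label{heat}
There is $\theta=\theta(\Delta,\alpha)<1$ such that the lazy walk on any $(\Delta,\alpha,s)$-graph satisfies $\ip{\one_U}{T^j\one_U}\le\theta^j|U|+2|U|^2/s$ for all $U$ and $j$.
\end{lemma}
\begin{proof}
Let $\mathcal D(f)=\ip f{f-Tf}=\frac1{2\Delta}\sum_{xy\in E}(f(x)-f(y))^2$. If $g\ge0$ is supported on at most $s$ vertices, then summing over level sets and applying Cauchy--Schwarz gives
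\[
\alpha\|g\|^2\le\sum_{xy\in E}|g(x)^2-g(y)^2|\le2\Delta\sqrt{\mathcal D(g)}\,\|g\|.
\]
Put $\kappa=\alpha^2/(4\Delta^2)$. For $f\ge0$ take $g=(f-\|f\|_1/s)^+$ to get $\mathcal D(f)\ge\mathcal D(g)\ge\kappa(\|f\|^2-2\|f\|_1^2/s)$. Since $\|Tf\|^2\le\ip f{Tf}=\|f\|^2-\mathcal D(f)$, induction along $f=T^i\one_U$ proves the lemma with $\theta=\sqrt{1-\kappa}$.
\end{proof}

Almost perfect expansion gives a faster decay, by an iteration in the spirit of Lov\'asz and Simonovits \cite{LS}.

\begin{lemma}\label{smooth}
Let $A$ be the adjacency matrix of a graph of maximum degree at most $d$ in which $2e(U)\le\delta d|U|$ whenever $|U|\le s$. Let $P=A/d$ and $\sqrt{2\delta}\le\tau\le1$. If $f,g$ take values in $[0,1]$ and $2(\|f\|_1+1)\le\tau^js$, then
\[
\ip g{P^jf}\le(4\tau)^{j/2}\sqrt{\|f\|_1\|g\|_1}.
\]
\end{lemma}
\begin{proof}
Write $Pf=\tau f_0+f_1$, where $f_0=\min\{Pf/\tau,1\}$ and $f_1=(Pf-\tau)^+$. Both functions take values in $[0,1]$, and $\|f_0\|_1\le\|f\|_1/\tau$. We claim that $\|f_1\|_1\le\tau\|f\|_1$. If $f=\one_U$, then $U'=\{Pf>\tau\}$ has size at most $|U|/\tau$, and so
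\[
\|f_1\|_1\le2e(U\cup U')/d\le2\delta|U|/\tau\le\tau|U|.
\]
A general $f$ is an average of indicators of sets of size at most $\|f\|_1+1$, and $\|f_1\|_1$ is convex in $f$. This proves the claim.

Iterating, $P^jf$ is a sum of $2^j$ terms $\tau^if'$ with $0\le f'\le1$ and $\|f'\|_1\le\tau^{j-2i}\|f\|_1$. Each term contributes at most $\tau^i\sqrt{\|f'\|_1\|g\|_1}\le\tau^{j/2}\sqrt{\|f\|_1\|g\|_1}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Pmain}

Set $C=30000$ and $H=G(p,q)$, and let $P$ be the transition matrix of the simple random walk on $G$. Implicit constants in this section may depend on $\epsilon$. We use \ref{P2} only for sets of size at most $t^{C-1}/p$. Note that this forces $N>t^{C-1}$.

Our aim is to find in $H$ the two expanders required by Theorem~\ref{det}. We sprinkle as in \cite{AKS}, on vertices and edges simultaneously. Let $\sigma=\epsilon/10$. Take independent random sets $V_0,V'\subseteq V$ of densities $(1-\sigma)p$ and $\sigma p$, and $E_0,E'\subseteq E$ of densities $(1-\sigma)q$ and $\sigma q$. We may assume that all their elements are retained. Let $H_0$ and $H'$ be the percolated graphs given by $(V_0,E_0)$ and $(V',E')$. The expected degree of $H'$ is $c'=\sigma^2c\le1/50$. Let $W$ be the union of the components of $H_0$ of order at least $t^{12}$.

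\begin{proposition}\label{two}
There are constants $\Delta,\alpha>0$ such that \whp{} $H$ contains a $t^{-14}$-expander $K$ of maximum degree at most $t$, with $|W\setminus V(K)|=o(N)$, and $K$ contains a $(\Delta,\alpha,t^{28000})$-graph on $\Omega(N)$ vertices.
\end{proposition}

\subsection{Large components are everywhere}

The division of the exploration into good and bad steps below follows \cite{DKM}.

\begin{lemma}\label{grow}
Let $1\le k\le t$ and $|S|=\lceil k/p\rceil$. Then $\PP(S\cap W=\emptyset)\le3e^{-\Omega(k)}$.
\end{lemma}
\begin{proof}
Maintain a set $D$, initially $S$. At each step take an untested $u\in D$ and test whether $u\in V_0$. If so, reveal the edges from $u$ to $V\setminus D$, and add to $D$ the endpoints of those in $E_0$. No edge is revealed twice. Call the step \textit{good} if $u$ has at least $(1-\sigma)d$ neighbors outside $D$ before the test.

The gains in good steps dominate i.i.d.\ variables $\xi_i$, each the product of independent $\mathrm{Bernoulli}((1-\sigma)p)$ and $\mathrm{Bin}(\lceil(1-\sigma)d\rceil,(1-\sigma)q)$ variables. Put $a=1/(1-\sigma)$. Since $(1-\sigma)^4c\ge1+\epsilon/5$, we have $\E\xi_i\ge a+\epsilon/5$. Also $\E\xi_i^2\le6/p$. Hence $\E e^{-\lambda(\xi_i-a)}\le1$ for $\lambda=\epsilon p/15$.

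Suppose that the process ends after $j\le t^{14}/p$ steps. Then $|D|=j$, and by \ref{P2} at most $2e(D)/(\sigma d)\le\sigma j$ steps were not good. If $i$ is the number of good steps, then $|S|+\xi_1+\dots+\xi_i\le j\le ai$. By the maximal inequality for non-negative supermartingales, this occurs for some $i$ with probability at most $e^{-\lambda|S|}$.

Otherwise, except with probability $2e^{-\Omega(k)}$, at least $t^{14}/2$ tests are positive and $|S\cap V_0|\le4k$. Every vertex with a positive test is connected to $S\cap V_0$ in $H_0$. So some component meeting $S$ has at least $t^{14}/(8k)\ge t^{12}$ vertices.
\end{proof}

For $A\subseteq V_0$ put $z_A(x)=q\,d(x,A)$ and $\phi_A=z_A/(1+z_A)$. Write $z=z_{V_0}$.

\begin{lemma}\label{basic}
\textbf{Whp} $|H|\le2N$, all degrees in $H$ are at most $t$, and the following hold.
\begin{enumerate}[(a)]
\item $|W|=\Omega(N)$.
\item Every $A\subseteq V_0$ with $|A|\ge\zeta N$ satisfies $\|\phi_A\|_1\ge\zeta^2n/9$.
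\item For any fixed $\Delta\ge0$, at most $(2^{\Delta+1}/\Delta!+o(1))N$ edges of $H$ meet vertices of degree above $\Delta$. In particular, $e(H)=O(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two assertions follow from binomial tail bounds, as $t\ge\log N$.

(a) Split $V$ into sets of size $\lceil k/p\rceil$ for a large constant $k$. Lemma~\ref{grow} gives $\E|W|=\Omega(N)$. Adding a vertex of degree $i$ changes $|W|$ by at most $(i+1)t^{12}$, and adding an edge between retained vertices changes it by at most $2t^{12}$. By Claim~\ref{ES}, $\operatorname{Var}|W|=O(Nt^{24})=o(N^2)$.

(b) The sum $\Sigma=\sum_xz(x)(1+z(x))$ has mean at most $8n$. Adding a vertex $u$ changes it by at most $q\sum_{x\sim u}(2z(x)+2)$, whose second moment is $O(p^{-2})$. Thus $\operatorname{Var}\Sigma=O(n^2/N)$, and \whp{} $\Sigma\le9n$. By Cauchy--Schwarz, $\|\phi_A\|_1\ge\|z_A\|_1^2/\Sigma$, and $\|z_A\|_1=qd|A|\ge\zeta n$.

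(c) The mean is at most $Nc^{\Delta+1}/\Delta!$, and the variance is $O(N)$ by Claim~\ref{ES}.
\end{proof}

For a fixed set $A$, say that $x$ \textit{reaches} $A$ if there is a path from $x$ to $A$ with all edges in $E'$ and all inner vertices in $V'$. Let $g_A(x)$ be the probability of this event. Then $g_{A\cup B}\le g_A+g_B$, and paths of length one give
\begin{equation}\label{gphi}
g_A\ge1-e^{-\sigma z_A}\ge\sigma\phi_A .
\end{equation}
We also have, for all integers $r,J\ge1$,
\begin{equation}\label{giter}
g_A\ge(c'/J)^rP^rg_A-1/J!.
\end{equation}
To see this, let $X\sim\mathrm{Bin}(d,c'/d)$ count the vertices $u\in V'$ with $xu\in E'$. By Harris' inequality, the expected number of these which reach $A$ is at least $c'Pg_A(x)$. If one of them reaches $A$, then so does $x$. Hence
\[
c'Pg_A(x)\le Jg_A(x)+\E[X\one_{X>J}]\le Jg_A(x)+c'/J!,
\]
and \eqref{giter} follows by iteration.

\begin{lemma}\label{dense}
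\textbf{Whp} $g_W(x)\ge2/t$ for all but at most $n/t^2$ vertices $x$.
\end{lemma}
\begin{proof}
By Markov's inequality it suffices to show that a fixed $x$ fails with probability $O(t^{-4})$. Let $k=\lceil\log^2t\rceil$, and let $b=\lceil k/p\rceil\le2kd$. Choose $r=O(\log\log t)$ with $2^{-r}\sqrt{2k}\le1/2$, and let $\nu=P^{r+1}(x,\cdot)$. Apply Lemma~\ref{smooth} with $\tau=1/16$ and $g$ the indicator of the neighborhood of $x$. It shows that every set of size $b$ has $\nu$-measure at most $2^{-r}\sqrt{b/d}\le1/2$.

List the vertices in decreasing order of $\nu$, and cut the list into consecutive blocks $S_1,S_2,\dots$ of size $b$, the last possibly smaller. Each vertex of $S_i$ has measure at least $\nu(S_{i+1})/b$, and $\sum_{i\ge1}\nu(S_{i+1})\ge1/2$. By Lemma~\ref{grow} and Markov's inequality, $\nu(W)\ge1/(4b)$ except with probability $6e^{-\Omega(k)}$. In that case $P^rz_W(x)=qd\,\nu(W)\ge1/(8k)$.

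Each $z(y)$ is a sum of independent $[0,1]$-valued variables with total mean at most $2$, so each of its moments is bounded. By Jensen's and Markov's inequalities for the eighth power, $P^r[z(1+z)](x)\le\sqrt t$ except with probability $O(t^{-4})$. Cauchy--Schwarz then gives $P^r\phi_W(x)\ge1/(64k^2\sqrt t)$. Now use \eqref{gphi} and \eqref{giter} with $J=\lceil\log t\rceil$. As $(c'/J)^r=t^{-o(1)}$ and $J!=t^{\omega(1)}$, we get $g_W(x)\ge t^{-1/2-o(1)}$.
\end{proof}

\subsection{Sprinkling destroys small cuts}

From now on fix $H_0$, with $|V_0|\le2N$, satisfying Lemma~\ref{basic}(a),(b) and Lemma~\ref{dense}. Let $\beta_0>0$ be a sufficiently small constant.

\begin{lemma}\label{cross}
Let $t^{-4}\le\beta\le\beta_0$. \textbf{Whp} the following holds for every set $D$ of at most $\beta^3N$ edges. If $A$ and $B$ are the intersections of $W$ with two disjoint unions of components of $H-D$, then $\ip{g_A}{g_B}<\beta n$.
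\end{lemma}
\begin{proof}
First fix disjoint $A,B\subseteq W$ with $\ip{g_A}{g_B}\ge\beta n$. By Harris' inequality, the expected number of vertices of $V'$ reaching both sets is at least $\sigma\beta N$.

Explore a component of $H'$ by querying an edge and, only if it is present, its new endpoint. Each query succeeds with conditional probability at most $c'/d$. So the component of a given vertex of $V'$ has more than $k$ vertices with probability at most $\PP(\mathrm{Bin}(kd,c'/d)\ge k)\le e^{-k}$. Take $k=\lceil\log(2/\beta)\rceil$. In expectation, at least $\sigma\beta N/(2k)$ components of $H'$ have order at most $k$ and contain a vertex reaching both $A$ and $B$.

Each such component supplies an $A$--$B$ path in $E'$, all of whose inner vertices lie in the component and all of whose edges meet it. Paths from different components share no edge and no inner vertex. By Claim~\ref{pack} with $r=2k+1$, the graph $H$ has $\beta^2N$ edge-disjoint $A$--$B$ paths, except with probability $2e^{-\beta^2N}$. If it does, then no set $D$ as above separates $A$ from $B$.

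Now fix a spanning forest $F$ of $H_0[W]$ with one tree for each component. It has at most $2N$ edges and at most $2N/t^{12}\le2\beta^3N$ trees. The sets $A,B$ in the statement are unions of components of $F-D$. So there are at most $(2e/\beta^3)^{\beta^3N}3^{3\beta^3N}\le e^{\beta^2N/2}$ possible pairs, and a union bound applies.
\end{proof}

\begin{lemma}\label{global}
\textbf{Whp}, for every set $D$ of at most $N/t^{12}$ edges, one component of $H-D$ contains all but $o(N)$ vertices of $W$.
\end{lemma}
\begin{proof}
We use a mid-point argument of the kind appearing in \cite{DERST}. Fix a constant $\zeta>0$ with $3\zeta N\le|W|$. If every component misses at least $\zeta N$ vertices of $W$, then grouping the components gives a partition $W=A\cup B$ with $|A|,|B|\ge\zeta N$.

By \eqref{gphi} and Lemma~\ref{basic}(b), the sets $\{g_A\ge1/t\}$ and $\{g_B\ge1/t\}$ both have size $\Omega(n)$. By Lemma~\ref{dense}, their union misses at most $n/t^2$ vertices. Partition this union into $A'\subseteq\{g_A\ge1/t\}$ and $B'\subseteq\{g_B\ge1/t\}$, both of size $\Omega(n)$. By \ref{P1},
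\[
e_G(A',B')\ge\Omega(dn/t)-dn/t^2=\Omega(dn/t).
\]
Thus $\ip{g_A}{Pg_B}=\Omega(n/t^3)$. By \eqref{giter} with $r=1$ and $J=\lceil\log t\rceil$, we get $\ip{g_A}{g_B}\ge n/t^4$. This contradicts Lemma~\ref{cross} with $\beta=t^{-4}$.
\end{proof}

\begin{lemma}\label{local}
There is a constant $\beta>0$ such that \whp, for every set $D$ of at most $\beta^3N$ edges, fewer than half of the vertices of $W$ lie in components of $H-D$ of order at most $t^{28000}$.
\end{lemma}
\begin{proof}
Let $A_1,A_2,\dots$ be the intersections of these components with $W$, and suppose that their union $A$ has size at least $|W|/2$. Put $\psi_i=z_{A_i}/(1+z_A)$, so that $\sum_i\psi_i=\phi_A$. By Lemma~\ref{basic}, $\|\phi_A\|_1\ge\kappa n$ for a constant $\kappa>0$. Choose a constant $r$ with $4^{-r}\le\kappa^2/2$. Since $\|\psi_i\|_1\le2t^{28000}/p$, Lemma~\ref{smooth} with $\tau=1/16$ gives
\[
\sum_i\|P^r\psi_i\|^2\le4^{-r}\sum_i\|\psi_i\|_1\le\kappa^2n/2,
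\qquad\text{whereas}\qquad\|P^r\phi_A\|^2\ge\kappa^2n .
\]
For a set $I$ of indices write $\psi_I=\sum_{i\in I}\psi_i$ and $A_I=\bigcup_{i\in I}A_i$. Averaging over a uniformly random $I$, we find one with $\ip{P^r\psi_I}{P^r\psi_{I^c}}\ge\kappa^2n/8$. As $\phi_{A_I}\ge\psi_I$, inequalities \eqref{gphi} and \eqref{giter} yield
\[
\ip{g_{A_I}}{g_{A_{I^c}}}\ge\big(\sigma^2(c'/J)^{2r}\kappa^2/8-3/J!\big)n .
\]
For a large constant $J$ the right side is at least $\beta n$, with $\beta\in(0,\beta_0]$ depending only on $\epsilon$. This contradicts Lemma~\ref{cross}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
Starting from $H$, as long as some component is not a $t^{-14}$-expander, delete the edges of a cut witnessing this. Charge them to the smaller side. Each vertex is charged at most $\log_2(2N)$ times, so at most $N/t^{12}$ edges are deleted. By Lemma~\ref{global}, one of the final components $K$ contains all but $o(N)$ vertices of $W$.

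Let $\beta$ be as in Lemma~\ref{local}. By Lemma~\ref{basic}(c), deleting at most $\beta^3N/4$ edges of $K$ leaves a graph $K'$ of bounded maximum degree $\Delta$. By Lemma~\ref{local}, every partition of $K'$ into sets of size at most $t^{28000}$ has at least $\beta^3N/2$ edges between parts. Apply Lemma~\ref{prune}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{det} to $K$, with $t^{14}$ in place of $t$. This gives all the stated minors, among them a complete graph of order $\Omega(\sqrt N)$. The upper bound follows from $e(H)=O(N)$.
\end{proof}

\section{Proof of Theorem~\ref{det}}\label{Pdet}

In this section implicit constants depend only on $\Delta$ and $\alpha$. An \textit{$L$-model} of a graph $M$ is a family of disjoint connected sets, called \textit{pieces}, each of size at least $L$ and labelled by a vertex of $M$. We require that every label is used, and that for every edge $ab$ of $M$ some piece labelled $a$ is adjacent to some piece labelled $b$.

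We first construct an $L$-model using only the expansion of small sets. We then join the pieces of each label through a reserved part of $K$. The global expansion enters only in this second step, where its weakness is offset by taking $L$ to be a power of $t$.

As in the work of Fountoulakis, K\"uhn and Osthus on random graphs \cite{FKO2}, the missing edges of $M$ are supplied in rounds, by paths which get longer as these edges get rarer. As in \cite{KN}, connected sets are generated by random walks. The main new ingredient is Lemma~\ref{brush}. It provides a structure, built before any labels are chosen, which offers many possible adjacencies and in which we pay essentially only for those we use.

\subsection{Building a model}

\begin{lemma}\label{net}
For every $0<\rho<1$ there is $j=j(\Delta,\alpha,\rho)$ such that the following holds for large $s$. Let $\mathcal B$ be a family of disjoint sets of size at most $\sqrt s$, with union $U$, in an $n$-vertex $(\Delta,\alpha,s)$-graph. Then some subfamily has a union $S$ such that $|S|\le\rho n$ and at least $|U|-\rho n$ vertices are within distance $j$ of $S$.
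\end{lemma}
\begin{proof}
Select each set independently with probability $\rho/3$. Let $f_B=T^j\one_B$ and $f=\sum_Bf_B\le1$. Let $Z$ be the set of vertices at distance more than $j$ from $S$. If $x\in Z$ then $T^j\one_S(x)=0$, so Chebyshev's inequality gives $f(x)^2\PP(x\in Z)\le(3/\rho)\sum_Bf_B(x)^2$. By Cauchy--Schwarz and Lemma~\ref{heat},
\[
\E\sum_{x\in Z}f(x)\le\Big(\frac{3n}\rho\sum_B\|f_B\|^2\Big)^{1/2}\le n\Big(\frac3\rho\big(\theta^{2j}+2/\sqrt s\big)\Big)^{1/2}\le\frac{\rho n}3
\]
for large $j$ and $s$. So with positive probability both $|S|$ and $\sum_{x\in Z}f(x)$ are at most $\rho n$. Then $|Z^c|\ge\sum_{x\notin Z}f(x)\ge|U|-\rho n$.
\end{proof}

A \textit{brush of radius $r$} in $\Gamma$ is a set $B$ together with a connected subset of size $L$, its \textit{core}, such that every vertex of $B$ is within distance $r$ of the core in $\Gamma[B]$.

\begin{lemma}\label{brush}
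Let $L$ be large and $2\le\lambda\le L^2$. Every $(\Delta,\alpha,L^{10})$-graph $\Gamma$ contains, for some $k\ge1$, a family of $k$ disjoint brushes of radius $O(\log\lambda)$ and size at most $L^4$, with at least $\lambda Lk$ adjacent pairs.
\end{lemma}
\begin{proof}
Let $n=|\Gamma|$, $\rho_0=\alpha/(6\Delta)$ and $\rho=\rho_0^2/4$. Take $j$ from Lemma~\ref{net}, let $\rho_1=\rho/(\Delta+1)^j$, and let $\theta=\theta(\Delta,\alpha/4)$. Put $\ell=\lceil24\lambda/\rho_0^2\rceil$, and choose $r=O(\log\lambda)$ with $2\ell\theta^{2r}\le1-\theta$. Finally let $b=L+\ell L(r+j)$ and $b'=\lceil b/\rho_1\rceil$. Then $b'=O(L\lambda\log\lambda)\le L^4$.

\textit{Left brushes.} In a $(\Delta,\alpha/4,L^{10})$-graph, the successive neighborhoods of a connected $L$-set grow by a factor of at least $1+\alpha/(4\Delta)$ until their size exceeds $b'$. Breadth first search therefore gives a brush of size exactly $b'$ and radius $O(\log\lambda)$. By Lemma~\ref{prune}(a), a maximal disjoint family of such brushes in $\Gamma$ covers at least $\rho_0n$ vertices. Lemma~\ref{net} gives a subfamily, the \textit{left} brushes, whose union $S$ has size at most $\rho n$ and lies within distance $j$ of at least $3\rho_0n/4$ vertices.

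For each such vertex $y\notin S$, fix a shortest path to $S$. Put $y$ in $Y_B$ if the path ends in the left brush $B$. The sets $Y_B$ are disjoint and of size $O(L^4)$.

\textit{Right brushes.} We add these one at a time, as long as their union $X$ has size at most $\rho_1n$. Delete $S$ and all vertices within distance $j$ of $X$, at most $2\rho n$ vertices in all. By Lemma~\ref{prune}(a), the rest contains a $(\Delta,\alpha/4,L^{10})$-graph $\Gamma'$ missing at most $\rho_0n/4$ vertices of $\Gamma$. So at least $\rho_0n/2$ vertices of $\Gamma'$ lie in $\bigcup_BY_B$.

Run a stationary lazy walk $x_1,\dots,x_L$ on $\Gamma'$. From each $x_i$ run $\ell$ independent lazy walks of length $r$, which we call bristles. Let $Z_B$ be the number of bristles ending in $Y_B$. Then $\sum_B\E Z_B\ge\rho_0\ell L/2$. The ends of two distinct bristles rooted at $x_i$ and $x_{i'}$ are distributed as two positions of a stationary walk at time distance $2r+|i-i'|$. By Lemma~\ref{heat},
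\[
\sum_B\E Z_B^2\le\ell L\Big(1+\frac{2\ell\theta^{2r}}{1-\theta}+\ell L\cdot O(L^{-6})\Big)\le3\ell L .
\]
By Cauchy--Schwarz, the expected number of $B$ with $Z_B>0$ is at least $\rho_0^2\ell L/12\ge2\lambda L$. Fix an outcome attaining this bound.

Extend $\{x_1,\dots,x_L\}$ to a connected $L$-set in $\Gamma'$, which will be the core. Add the bristles, and the fixed paths from their ends to $S$ without the last vertices. The result is a brush of radius $r+j$ and size at most $b$. It avoids $S\cup X$ and is adjacent to at least $2\lambda L$ left brushes.

In the end there are at least $\rho_1n/b$ right brushes and at most $n/b'\le\rho_1n/b$ left ones. So at least half of all brushes are right brushes, and the lemma follows.
\end{proof}

\begin{proposition}\label{model}
There is $\gamma=\gamma(\Delta,\alpha)>0$ such that the following holds for large $L$. Every $n$-vertex $(\Delta,\alpha,L^{10})$-graph $\Gamma$ contains an $L$-model of every graph $M$ with $v$ vertices and $m\ge1$ edges for which $v^2\le\sqrt L\,n$ and $m\log(v^2/m)\le\gamma n$.
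\end{proposition}
\begin{proof}
Note that $n>L^{10}$. Let $w=\max\{v,\lceil\sqrt{\Delta n}\rceil\}$, and regard $V(M)$ as a subset of $[w]$. We add pieces in rounds, and will check that they never occupy more than $\alpha n/(6\Delta)$ vertices. By Lemma~\ref{prune}(a), the unoccupied part then always contains a $(\Delta,\alpha/4,L^{10})$-graph.

Suppose that $u>n/(L\log L)$ edges of $M$ are not yet represented, and put $\lambda=w^2/u\in[2,L^2]$. Lemma~\ref{brush} gives $k$ brushes in the unoccupied part, with $\pi\ge\lambda Lk$ adjacent pairs. Here $2\pi\le\Delta n\le w^2$, and each brush is adjacent to at most $\Delta L^4\le w$ others.

Label the brushes independently and uniformly from $[w]$. For a missing edge $ab$, let $Z$ count the ordered adjacent pairs labelled $(a,b)$. Then $\mu=\E Z=2\pi/w^2\le1$ and
\[
\E Z^2\le\mu(1+2\Delta L^4/w+\mu)\le4\mu .
\]
So $\PP(Z>0)\ge\mu/4$. Hence some labelling represents $u'\ge u\mu/4\ge Lk/2$ missing edges.

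For each of these, choose one edge of $\Gamma$ representing it, and join its endpoints to the cores of their brushes by shortest paths inside the brushes. In every brush involved, the core and these paths form a new piece. All other vertices remain unoccupied. The round occupies at most $Lk+O(u'\log\lambda)=O(u'\log(w^2/u))$ vertices. Thus all rounds together occupy at most
\[
O\Big(\sum_{i=1}^m\log\frac{w^2}i\Big)=O\Big(m\log\frac{ew^2}m\Big)
\]
vertices. If $w=v$, this is $O(\gamma n)$. Otherwise $w^2=O(n)$ and $m\le2\gamma n$, so it is $O(\gamma\log(1/\gamma)n)$.

When at most $n/(L\log L)$ edges are missing, treat them one at a time. By Claim~\ref{chop}, an unoccupied connected set of size $3\Delta L$ contains two adjacent pieces. Give each unused label a piece in the same way. This takes $O(n/\log L+vL)=O(n/\log L)$ further vertices. For small $\gamma$ and large $L$ the total is below $\alpha n/(6\Delta)$, as required.
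\end{proof}

\subsection{Joining the pieces}

Routing disjoint paths by random walks and the local lemma is a standard technique; compare \cite{BFU,CN}.

\begin{lemma}\label{link}
Let $K$ be a $1/t$-expander of maximum degree at most $t$, where $t\ge\log|K|$ is large. Let $A_1,B_1,\dots,A_k,B_k$ be disjoint sets of size at least $t^{13}$. Then there are vertex-disjoint paths of length at most $t^6$, the $i$-th of which joins $A_i$ to $B_i$.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor t^6\rfloor$. By Cheeger's inequality, the lazy walk has spectral gap at least $1/(4t^4)$. Hence all entries of $T^j$ lie between $1/(2|K|)$ and $3/(2|K|)$ when $j\ge\ell/2$.

Independently for each $i$, take a stationary walk of length $\ell$ conditioned to start in $A_i$ and end in $B_i$. For $j\le\ell/2$, it is at $x$ at time $j$ with probability
\[
\frac{T^j\one_{A_i}(x)\,T^{\ell-j}\one_{B_i}(x)}{\ip{\one_{A_i}}{T^\ell\one_{B_i}}}\le\frac{3T^j\one_{A_i}(x)}{t^{13}}.
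\]
The sum over $i$ is at most $3/t^{13}$, and by symmetry the same bound on the sum holds for $j\ge\ell/2$. So each walk meets at most $3(\ell+1)^2/t^{13}\le1/16$ others in expectation. Apply Claim~\ref{dep}(a) to the events that two given walks meet.
\end{proof}

\begin{corollary}\label{glue}
Suppose that a graph contains $K$ as in Lemma~\ref{link} and an $L$-model of $M$ disjoint from $K$. If, for all $i$, any $i$ pieces together have at least $3it^{13}$ neighbors in $K$, then $M$ is a minor of the graph.
\end{corollary}
\begin{proof}
By Hall's theorem we can give each piece two sets of $\lceil t^{13}\rceil$ neighbors in $K$, with all these sets disjoint. Order the pieces of each label, and join consecutive ones using Lemma~\ref{link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
Let $\Gamma\subseteq K$ be the given $n$-vertex subgraph. By Claim~\ref{chop}, partition it into connected blocks of sizes between $t^{14}$ and $2\Delta t^{14}$. Let $\rho=\alpha/(24\Delta)$. Lemma~\ref{net} gives a constant $j$ and a family $\mathcal S$ of blocks whose union $S$ has size at most $\rho n$, such that all but $\rho n$ vertices of $\Gamma$ are within distance $j$ of $S$ in $\Gamma$.

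\textit{The reserved set.} Fix a graph $J$ on the vertex set $\mathcal S$ with maximum degree $O(1)$ and expansion $\Omega(1)$. Use Lemma~\ref{link} to find disjoint paths in $K$, one between $B$ and $B'$ for each edge $BB'$ of $J$. Let $R$ consist of $S$ and these paths. Then $|R|\le\rho n+O(n/t^8)\le2\rho n$.

We claim that $K[R]$ is a $t^{-15}$-expander. For $B\in\mathcal S$, let $B^*$ be the union of $\Gamma[B]$ and the paths corresponding to the edges of $J$ at $B$. The graphs $B^*$ are connected, have order $O(t^{14})$ and cover $R$, and each edge lies in at most three of them. So a cut of $K[R]$ with $b$ edges splits at most $3b$ of them. Two unsplit ones on opposite sides are not adjacent in $J$. By the expansion of $J$, one side contains only $O(b)$ unsplit ones. That side has $O(bt^{14})\le bt^{15}$ vertices, proving the claim.

\textit{The model.} Grow a breadth first search forest of depth $j$ in $\Gamma$ from $R\cap V(\Gamma)$, and delete its roots. Call the resulting trees \textit{cells}. Each cell has at most $D=(\Delta+1)^j$ vertices and is adjacent to its former root in $R$. Each root serves at most $\Delta$ cells. The cells cover all but $3\rho n$ vertices of $\Gamma$.

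Let $\Gamma^*$ be the graph of adjacencies between cells in $\Gamma$; its degrees are at most $\Delta D$. A partition of $\Gamma^*$ into sets of size at most $t^{2000}/D$, together with the uncovered singletons, gives a partition of $\Gamma$ with at least $\alpha n/2$ edges between parts. At most $3\rho\Delta n=\alpha n/8$ of these meet uncovered vertices. The others account for at least $\alpha n/(4\Delta D)$ edges of $\Gamma^*$. By Lemma~\ref{prune}(b), $\Gamma^*$ contains a $(\Delta D,\Omega(1),t^{1960})$-graph on $\Omega(n)$ vertices.

Apply Proposition~\ref{model} to this graph with $L=t^{196}$. For small $\gamma$ we obtain an $L$-model of the target graph in $\Gamma-R$, in which each piece is a union of at least $L$ cells. Any $i$ pieces have at least $iL/\Delta\ge3i(t^{15})^{13}$ neighbors in $R$. Corollary~\ref{glue}, applied to $K[R]$ with $t^{15}$ in place of $t$, completes the proof.
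\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{Psharp}

\subsection{The upper bound}

This is a first moment computation, as in \cite{BCE,FKO1}. Assume $q<1$, fix $\eta>0$, and let $h$ be the least integer with $h(h-1)\ge(1+\eta)dn\log\frac1{1-q}/\log c$. A $K_h$ minor yields a rooted forest $F\subseteq G_q$ with $h$ pairwise adjacent trees. Each vertex is absent from $F$, is a root, or has one of $d$ parents. Hence $\sum_Fq^{e(F)}\le(2+c)^n$.

Let $e_{ij}$ count the edges of $G$ between the $i$-th and the $j$-th tree. Their average is at most $dn/(h(h-1))$. By convexity, given $F\subseteq G_q$, the trees are pairwise adjacent with probability at most
\[
\exp\Big(-\sum_{i<j}(1-q)^{e_{ij}}\Big)\le\exp\Big(-\binom h2c^{-1/(1+\eta)}\Big)\le\exp\Big(-\frac{nc^{\eta/(1+\eta)}}{2\log c}\Big).
\]
This is $o((2+c)^{-n})$, so \whp{} there is no $K_h$ minor.

\subsection{Almost all edges can be used}

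For the lower bound we need large pieces such that almost every edge joins its own pair of pieces. We take them from a random spanning forest.

\begin{lemma}\label{forest}
Let $\delta\to0$, and let $\Gamma$ have all degrees in $[\Delta/8,\Delta]$, where $1\ll\Delta\le L$. Suppose that $2e(U)\le\delta\Delta|U|$ whenever $|U|\le L^{40}$. Then $\Gamma$ contains disjoint connected sets of sizes between $L$ and $2L^2$, with $(1-o(1))e(\Gamma)$ adjacent pairs.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix and $R$ the transition matrix of the simple random walk, so that $A/\Delta\le R\le8A/\Delta$ entrywise. Fix a constant $0<\tau\le2^{-16}$. Applying Lemma~\ref{smooth} to the indicators of two neighborhoods gives $\Delta R^j(x,y)\le64\tau^{(j-2)/4}$. This is valid from $j=2$ up to the first $j$ with $\tau^{(j-2)/4}\le L^{-9}$. As $\max_xR^j(x,y)$ is non-increasing in $j$,
\begin{equation}\label{Rj}
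\Delta R^j(x,y)\le64\big(\tau^{(j-2)/4}+L^{-9}\big)\qquad\text{for all }j\ge2 .
\end{equation}

Kill the walk with probability $L^{-2}$ at each step. Let $\tilde R=(1-L^{-2})R$ and $\mathcal G=\sum_{j\ge0}\tilde R^j$. Generate a rooted spanning forest by Wilson's algorithm: from each vertex in turn, run an independent walk until it is killed or hits the current forest, and add its loop-erasure. The law of the forest does not depend on the order of the vertices \cite{Wil}.

Starting from $x$, we see that $x$ is a root with probability $L^{-2}\mathcal G(x,x)=O(L^{-2})$. So in expectation only $O(|\Gamma|/L)$ vertices lie in trees of order below $L$.

Independent killed walks from $x\ne y$ visit a common vertex with probability at most $\sum_z\mathcal G(x,z)\mathcal G(y,z)$. By reversibility this is at most $I(x,y)$, where $I=8\sum_{j\ge1}(j+1)\tilde R^j$.

Call an edge $xy$ \textit{spoiled} if $x$ and $y$ lie in the same tree, or if another edge $x'y'$ joins the tree of $x$ to that of $y$. To bound the probability of the second event for given $x',y'$, run the algorithm in the order $x,y,x',y'$. The walk from $x'$ must meet the walk from $x$, unless $x'=x$. The walk from $y'$ must meet the walk from $y$, unless $y'=y$. These two requirements are independent. Hence $xy$ is spoiled with probability at most
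\[
(I+IA+AI+IAI)(x,y)=O\Big(R(x,y)+\Delta R^2(x,y)+\Delta\sum_{j\ge3}j^3\tilde R^j(x,y)\Big).
\]
The first term is $O(1/\Delta)$. The second is $O(\delta)$ on average over edges, since every neighborhood spans at most $\delta\Delta^2$ edges. The third is $O(\tau^{1/4}+1/L)$ by \eqref{Rj}.

As $\tau$ is arbitrary, there is a forest for which all but $o(e(\Gamma))$ edges are unspoiled and join trees of order at least $L$. Split these trees by Claim~\ref{chop}. Distinct unspoiled edges still join distinct pairs of sets.
\end{proof}

\subsection{The lower bound}

Fix $0<\eta<1/10$, and let $H=G_q$ and $L=t^{200}$. Note that $n>t^C$, and that \whp{} $H$ has maximum degree at most $t^2$. Put the vertices independently into $V_1,V_2,V_3$ with probabilities $1-2\eta,\eta,\eta$. We represent most edges of the complete graph in $V_1$, supply the rest in $V_2$, and join the pieces in $V_3$.

\textit{The sets $V_2$ and $V_3$.} Each of $H[V_2]$ and $H[V_3]$ contains a random subgraph distributed as $G(\eta,2/(\eta d))$. Apply Proposition~\ref{two} to both, with $\epsilon=1$. \textbf{Whp} $H[V_2]$ contains an $(O(1),\Omega(1),L^{10})$-graph $\Gamma_2$ on $\Omega(n)$ vertices. Also $H[V_3]$ contains a $t^{-14}$-expander $K$ of maximum degree at most $t$, missing only $o(n)$ vertices of the corresponding set $W$.

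Let $k\to\infty$ sufficiently slowly. Split the neighborhood of a vertex $x$ into sets of size $\lceil k/\eta\rceil$. By Lemma~\ref{grow} and Markov's inequality, $d_G(x,W)\ge\eta d/(5k)$ with probability $1-o(1)$. We may assume that $|W\setminus V(K)|=o(n/k)$ and $k=o(c)$. So \whp{} all but $o(n)$ vertices have at least $\eta d/(10k)$ neighbors in $K$ in the graph $G$. The edges leaving $V_3$ are still unexposed. Hence \whp{} all but $o(n)$ vertices of $V_1\cup V_2$ are \textit{attached}, meaning that they have an $H$-neighbor in $K$. By Lemma~\ref{prune}(a), we may assume that all vertices of $\Gamma_2$ are attached.

\textit{The set $V_1$.} Let $\delta'=\sqrt\delta+c^{-1/2}$. Call a connected set $U$ of $H$ \textit{dense} if $|U|\le t^C$ and $e_H(U)>\delta'c|U|$. A vertex lies in at most $(ed)^{i-1}$ trees of $G$ of order $i$. The vertex set of such a tree spans at most $\delta di/2$ edges of $G$ when $i\le t^C$. So a given vertex lies in a dense set with probability at most
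\[
\sum_{i\ge1}(ec)^{i-1}\PP\big(\mathrm{Bin}(\delta di/2,q)\ge\delta'ci/2\big)\le\sum_{i\ge1}\big(ec\cdot e^{-\sqrt c/2}\big)^i=o(1).
\]
Delete from $H[V_1]$ all vertices which lie in a dense set, are not attached, or have degree in $H[V_1]$ outside $[3c/4,2c]$. \textbf{Whp} there are $o(n)$ of them. They meet $o(cn)$ edges, since the degrees have second moment $O(c^2)$. Then repeatedly delete vertices of current degree below $c/4$. Each such deletion reduces the number of edges between deleted and remaining vertices by at least $c/4$, so only $o(n)$ more vertices are lost.

The remaining graph has at least $((1-2\eta)^2-o(1))cn/2$ edges, and Lemma~\ref{forest} applies to it with $\Delta=2c$ and with $\delta'$ in place of $\delta$. We obtain pieces with $\pi=(1-5\eta)cn/2$ designated adjacent pairs. Each piece lies in at most $L^3$ of these pairs.

\textit{Labelling.} Let $h=\lfloor\sqrt{(1-6\eta)cn/\log c}\rfloor$, and label these pieces independently and uniformly from $[h]$. For $a\ne b$, the number of ordered designated pairs labelled $(a,b)$ has mean $\mu=2\pi/h^2$, where $(1+\eta)\log c\le\mu=O(\log c)$. By Claim~\ref{dep}(b), it is zero with probability at most $e^{-\mu}+O(\mu L^3/h)\le2c^{-1-\eta}$.

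So for some labelling, all unrepresented pairs lie in a graph $M$ on $[h]$ with $m=\lceil h^2c^{-1-\eta}\rceil$ edges. We have $h^2\le tn$ and $m\log(h^2/m)=O(nc^{-\eta})=o(n)$. By Proposition~\ref{model}, $\Gamma_2$ contains an $L$-model of $M$.

Together, the two families of pieces form an $L$-model of $K_h$, and all its vertices are attached. Any $i$ pieces have at least $iL/t^2\ge3i(t^{14})^{13}$ neighbors in $K$. By Corollary~\ref{glue}, $K_h$ is a minor of $H$. Since $\eta$ is arbitrary, Theorem~\ref{sharp} follows.\qed

\section{Proof of Theorem~\ref{tight}}\label{Ptight}

As in the constructions of \cite{DKM,DKKM}, we join good expanders by a sparse one. Fix $b$ with $\max\{a,1\}<b<2$, and let $d\to\infty$. Let $G_1$ be a $(k,d-3,o(d))$-graph with $k=\Theta(d^b/p)$. Let $G_2$ be a cubic graph on $\Theta(d^{10})$ vertices with spectral gap $\Omega(1)$. Random regular graphs provide both. Let $G$ be their Cartesian product, and call the copies of $G_1$ \textit{fibres}.

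The Laplacian spectral gap of $G$ is the smaller of those of the factors. So \ref{P1} holds with $t=\Theta(d)\ge\log N$. The expander mixing lemma in each fibre gives $e(U)=o(d|U|)$ for $|U|=o(k)$. This covers all sets of size at most $t^a/p$.

Let $X_i$ be the number of edges of $G(p,q)$ leaving the $i$-th fibre. Then $\E X_i=3kp^2q=\Theta(d^{b-1})$ and $\E X_i^2=O(d^{2b-2})$. There are $n/k=\Theta(N/d^b)$ fibres, so \whp{} $\sum_iX_i^2=o(N)$.

Consider a $K_h$ minor. If some branch set lies in one fibre, then $h\le4k=o(\sqrt N)$. Otherwise at most $X_i$ branch sets meet the $i$-th fibre, and so $\binom h2\le\sum_i(X_i^2+X_i)=o(N)$.\qed

\section{Concluding Remarks}\label{end}

We have shown that, under weak global expansion, supercritical site and bond percolation produce complete minors of the largest order that the number of edges allows. For bond percolation with $1\ll c\ll d$, the Hadwiger number agrees asymptotically with that of the binomial random graph of the same order and expected degree.

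Three questions remain. We have not determined the leading constant for fixed $c$. Theorem~\ref{sharp} is proved for bond percolation only; both of its bounds use the independence of the edges. And there is a wide gap between the exponents in Theorems~\ref{main} and~\ref{tight}.

The obstruction in Theorem~\ref{tight} consists of sets of $k$ retained vertices with $o(\sqrt k)$ outgoing edges. Planar grids show that a boundary of order $\sqrt k$ is not enough either. We expect that any larger power suffices, even without linear expansion of small sets.

\begin{conjecture}
For all $\Delta,\alpha>0$ there is $\gamma>0$ such that the following holds. If an $n$-vertex graph $\Gamma$ has maximum degree at most $\Delta$, and $e(U,U^c)\ge\alpha|U|^{1/2+\alpha}$ whenever $|U|\le n/2$, then $h(\Gamma)\ge\gamma\sqrt n$.
\end{conjecture}

\begin{thebibliography}{99}
\small
\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi. Largest random component of a $k$-cube. \textit{Combinatorica} 2, 1982.
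\bibitem{AS} N. Alon and J. Spencer. \textit{The Probabilistic Method}. Wiley, 4th edition, 2016.
\bibitem{An} M. Anastos. Linear-length cycles in the supercritical percolated hypercube. arXiv:2611.05634.
\bibitem{ADLZ} M. Anastos, S. Diskin, L. Lichev, and M. Zhukovskii. Diameter and mixing time of the giant component in the percolated hypercube. arXiv:2510.13348.
\bibitem{AGG} R. Arratia, L. Goldstein, and L. Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \textit{Ann. Probab.} 17, 1989.
\bibitem{BCE} B. Bollob\'as, P. Catlin, and P. Erd\H os. Hadwiger's conjecture is true for almost every graph. \textit{European J. Combin.} 1, 1980.
\bibitem{BKL} B. Bollob\'as, Y. Kohayakawa, and T. \L uczak. The evolution of random subgraphs of the cube. \textit{Random Structures Algorithms} 3, 1992.
\bibitem{BFU} A. Broder, A. Frieze, and E. Upfal. Static and dynamic path selection on expander graphs: a random walk approach. \textit{Random Structures Algorithms} 14, 1999.
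\bibitem{CS} L. S. Chandran and N. Sivadasan. On the Hadwiger's conjecture for graph products. \textit{Discrete Math.} 307, 2007.
\bibitem{CN} J. Chuzhoy and R. Nimavat. Large minors in expanders. arXiv:1901.09349.
\bibitem{DERST} S. Diskin, P. Easo, R. R. Radhakrishnan, B. Sudakov, and V. Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.
\bibitem{DEKK} S. Diskin, J. Erde, M. Kang, and M. Krivelevich. Isoperimetric inequalities and supercritical percolation on high-dimensional graphs. \textit{Combinatorica} 44, 2024.
\bibitem{DKKM} S. Diskin, M. Kang, M. Krivelevich, and I. Markbreit. Combinatorial properties of the giant under supercritical percolation. arXiv:2611.24606.
\bibitem{DK} S. Diskin and M. Krivelevich. Components, large and small, are as they should be I. arXiv:2408.04597.
\bibitem{DKM} S. Diskin, M. Krivelevich, and I. Markbreit. Supercritical site percolation on regular graphs. arXiv:2603.19038.
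\bibitem{EKK} J. Erde, M. Kang, and M. Krivelevich. Expansion in supercritical random subgraphs of the hypercube and its consequences. \textit{Ann. Probab.} 51, 2023.
\bibitem{ER} P. Erd\H os and A. R\'enyi. On the evolution of random graphs. \textit{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 1960.
\bibitem{FKO1} N. Fountoulakis, D. K\"uhn, and D. Osthus. The order of the largest complete minor in a random graph. \textit{Random Structures Algorithms} 33, 2008.
\bibitem{FKO2} N. Fountoulakis, D. K\"uhn, and D. Osthus. Minors in random regular graphs. \textit{Random Structures Algorithms} 35, 2009.
\bibitem{Har} L. H. Harper. Optimal assignments of numbers to vertices. \textit{J. Soc. Indust. Appl. Math.} 12, 1964.
\bibitem{KR} K. Kawarabayashi and B. Reed. A separator theorem in minor-closed classes. \textit{Proc. FOCS}, 2010.
\bibitem{Kot} A. Kotlov. Minors and strong products. \textit{European J. Combin.} 22, 2001.
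\bibitem{Kri} M. Krivelevich. Expanders -- how to find them, and what to find in them. \textit{Surveys in Combinatorics}, 2019.
\bibitem{KN} M. Krivelevich and R. Nenadov. Complete minors in graphs without sparse cuts. \textit{Int. Math. Res. Not.}, 2021.
\bibitem{LS} L. Lov\'asz and M. Simonovits. The mixing rate of Markov chains, an isoperimetric inequality, and computing the volume. \textit{Proc. FOCS}, 1990.
\bibitem{MR} M. Molloy and B. Reed. \textit{Graph Colouring and the Probabilistic Method}. Springer, 2002.
\bibitem{Wil} D. B. Wilson. Generating random spanning trees more quickly than the cover time. \textit{Proc. STOC}, 1996.
\end{thebibliography}

\end{document}
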